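\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\E}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\Sc}{\mathcal S}
\newcommand{\ud}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Convergence orders and asymptotic error distributions of algebraically reversible solvers for stochastic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Algebraically reversible solvers are explicit schemes whose steps can be undone in closed form. They give exact gradients for neural stochastic differential equations without storing the trajectory. For multiplicative noise, the available guarantee is strong order $1/2$, proved for the reversible Heun method with constant steps. We first show that the McCallum--Foster coupling turns a smooth stochastic one-step method into a reversible one of the same strong order. Hence reversible solvers of every order exist. We then analyze the reversible Heun method. On a grid of mesh $h$ it stays within $O(h+D^2)$ of Heun's method, where $D$ is the largest alternating sum of the step sizes, and within $O(h^2)$ if the noise is additive. With constant steps it therefore has strong order $1$ for commutative noise. It has weak order $2$ for additive noise, which answers a question of Kidger, Foster, Li and Lyons. The term $D^2$ is sharp, so the method can fail to converge on deterministic grids, and we give a sign rule that repairs this. For scalar noise we find the limit of the normalized error, which in general is not conditionally Gaussian.
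\end{abstract}

\section{Introduction}
This paper studies how accurately a stochastic differential equation (SDE) can be solved by an explicit scheme whose steps can be undone exactly. We work with the Stratonovich equation
\begin{equation}\label{SDE}
\ud X(t)=f(X(t))\,\ud t+\sum_{i=1}^m g_i(X(t))\circ\ud W^i(t),\quad t\in[0,T],\qquad X(0)=x_0\in\R^d .
\end{equation}
Here $W$ is an $m$-dimensional Brownian motion for a complete right-continuous filtration $\{\F_t\}$. The coefficients belong to $C_b^\infty$, meaning that they and all their derivatives are bounded. Time dependence is included by adding time as a coordinate. The noise is \emph{commutative} if all brackets $[g_i,g_j]=g_j'g_i-g_i'g_j$ vanish, which is automatic for $m=1$. It is \emph{additive} if the $g_i$ are constant.

A scheme is \emph{algebraically reversible} if its one-step map and the inverse of that map are both given by closed formulas. The numerical trajectory can then be regenerated from its final state and the noise. This is used to train neural SDEs with exact gradients at low memory cost \cite{KFLL,Kidger} and to invert diffusion samplers \cite{Rex}. The schemes in use obtain reversibility by carrying two copies of the state. The copies separate, and the problem is to find how much accuracy their gap costs.

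\subsection{Research background}
Write $F_n(x)=f(x)h_n+\sum_i g_i(x)\Delta W_n^i$ for a step of length $h_n$. The first reversible SDE solver was the reversible Heun method of Kidger, Foster, Li and Lyons \cite{KFLL},
\begin{equation}\label{RH}
\widehat Y_{n+1}=2Y_n-\widehat Y_n+F_n(\widehat Y_n),\qquad
Y_{n+1}=Y_n+\tfrac12\big(F_n(\widehat Y_n)+F_n(\widehat Y_{n+1})\big),
\end{equation}
with $Y_0=\widehat Y_0=x_0$. Like the asynchronous leapfrog method for ordinary differential equations (ODEs) \cite{MALI}, it needs one evaluation of the coefficients per step. For constant steps, \cite{KFLL} proves that the gap $\widehat Y_n-Y_n$ is $O(h^{1/2})$ and that the strong order is $1/2$, or $1$ for additive noise. Weak convergence is left open in \cite[Appendix D.4]{KFLL}. The experiments there suggest that, for additive noise, \eqref{RH} behaves like Heun's method, which has weak order $2$.

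Step size control for \eqref{RH} is proposed in \cite[Section 5.3.2.2]{Kidger}. Ordinary one-step methods such as Heun's converge on very general grids \cite{FJ}, and the well-known counterexample of \cite{GL} uses steps that look into the future. These results do not cover \eqref{RH}.

For ODEs, McCallum and Foster \cite{MF} showed that any one-step method $x\mapsto x+\Psi_h(x)$ can be made reversible without loss of order, by setting
\begin{equation}\label{MF0}
Y_{n+1}=\lambda Y_n+(1-\lambda)\widehat Y_n+\Psi_h(\widehat Y_n),\qquad
\widehat Y_{n+1}=\widehat Y_n-\Psi_{-h}(Y_{n+1}),\qquad \lambda\in(0,1].
\end{equation}
They left SDEs to future work. Blasingame and Liu \cite{Rex} apply this coupling to diffusion models, where the noise is additive. They prove the order of their reversible scheme for ODEs, while their theorem for SDEs concerns the underlying non-reversible scheme. We know of no earlier proof of a strong order above $1/2$ for a reversible solver with multiplicative noise.

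\subsection{A comparison framework}
We treat \eqref{RH} and \eqref{MF0} by the argument outlined in Table \ref{frame}.
\begin{table}[htbp]
\centering\small
\caption{Analysis of a scheme with two copies of the state.}\label{frame}
\begin{tabular}{@{}p{0.1\textwidth}p{0.82\textwidth}@{}}
\toprule
\textbf{Step 1} & Derive a recursion for the gap between the copies and bound the gap.\\
\addlinespace
\textbf{Step 2} & Compare the output with the ordinary one-step method obtained by setting the gap to zero. Sum the oscillating terms by parts.\\
\addlinespace
\textbf{Step 3} & Deduce the strong and weak orders. If the distance in Step 2 is negligible against the error, transfer the limit law. Otherwise add the rescaled gap to the limit equation.\\
\bottomrule
\end{tabular}
\end{table}

Step 2 rests on a local-to-global estimate of Milstein type \cite{MT}. Applying such an estimate to two numerical chains, and passing a limit law from one to the other, is the technique used by Jin \cite{Jin} for diffusion-implicit schemes. In \eqref{RH} the gap changes sign at every step, as in the deterministic two-step midpoint rule \cite{Gragg}. Its leading effect cancels in the mean of the two copies, much as in the antithetic estimator of \cite{GS}. The additional difficulty here is that the It\^o correction also drives the gap with alternating signs, and on a general grid these contributions do not cancel.

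\subsection{Main results and contributions}
Theorem \ref{anyorder} extends the result of McCallum and Foster to \eqref{SDE}. Theorem \ref{compare} is the key estimate for the reversible Heun method. It bounds the distance to Heun's method in terms of the mesh $h$ and
\[
D=\max_n\Big|\sum_{k<n}(-1)^kh_k\Big|.
\]
The consequences are the following.
\begin{itemize}
\item Explicit, algebraically reversible solvers of every strong order exist for general multiplicative noise. A variant of the coupling also preserves the weak order and the asymptotic error distribution of the base method (Theorem \ref{anyorder}).
\item For commutative noise, the strong error of \eqref{RH} is $O(h+D^2)$. With constant steps this doubles the known order. For additive noise the weak error is $O(h^2)$ on every deterministic grid (Theorem \ref{orders}).
\item Along deterministic grids with $h\to0$, the method \eqref{RH} converges for all equations if and only if $D\to0$ (Proposition \ref{lower}). It fails, for instance, for the steps $h,h/2,h,h/2,\dots$. A modified method converges on all grids (Corollary \ref{balanced}).
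\item We find the asymptotic error distribution of \eqref{RH} at scale $h^{1/2}$ for general noise and at scale $h$ for scalar noise (Theorems \ref{limit1} and \ref{limit2}).
\end{itemize}

Section \ref{Sec2} collects the probabilistic tools, and Section \ref{Sec3} treats the McCallum--Foster coupling. Sections \ref{Sec4} and \ref{Sec5} concern the reversible Heun method. Section \ref{Sec6} proves sharpness on an exactly solvable example, and Section \ref{Sec7} states what remains open.

\section{Preliminaries}\label{Sec2}
This section provides a local-to-global estimate, a bound for oscillating sums and a limit theorem.

We write $|\cdot|$ for the Euclidean norm and the induced norms of multilinear maps, and $\|\cdot\|_p$ for the $L^p(\Omega)$-norm, always with $p\ge2$. Primes denote derivatives. The It\^o drift of \eqref{SDE} is
\[
\bar f=f+c,\qquad c=\tfrac12\sum_{i=1}^m g_i'g_i .
\]
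For a sequence $(U_n)_{n\le N}$ we put $\Delta U_n=U_{n+1}-U_n$ and $U^*=\max_{n\le N}|U_n|$.

A \emph{grid} is a sequence of stopping times $0=t_0\le\dots\le t_N\le T$ such that $h_n=t_{n+1}-t_n$ is $\F_{t_n}$-measurable and $h_n\le h$. The numbers $N$ and $h\le1$ are deterministic. Steps of length zero are allowed, so the number of effective steps may be random. We set
\[
X_n=X(t_n),\qquad \E_n=\E[\,\cdot\mid\F_{t_n}],\qquad \|\xi\|_{n,p}=(\E_n|\xi|^p)^{1/p},
\]
and $w_n=(w_n^0,\dots,w_n^m)=(h_n,\Delta W_n^1,\dots,\Delta W_n^m)$, where $\Delta W_n=W(t_{n+1})-W(t_n)$. The letter $K$ denotes deterministic constants. They may depend on $p$, $T$, the equation, the base method and the test function. They never depend on the grid, on $\lambda$, or on the signs introduced in Section \ref{Sec4}.

\subsection{A local-to-global estimate}
\begin{Def}\label{defI}
Let $\xi_n$ be $\F_{t_{n+1}}$-measurable with finite moments of all orders, and let $\Gamma_n\ge0$ be random variables, not necessarily adapted. We write $\xi_n=\I(\Gamma_n)$ if, for all $n$ and $p$,
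\[
|\E_n\xi_n|\le K\Gamma_nh_n,\qquad \|\xi_n\|_{n,p}\le K\Gamma_nh_n^{1/2}\qquad\text{a.s.}
\]
\end{Def}
A sufficient condition is $\|\xi_n\|_{n,p}\le K\Gamma_nh_n$. Multiplication by an $\F_{t_n}$-measurable factor $a_n$ with finite moments turns $\I(\Gamma_n)$ into $\I(|a_n|\Gamma_n)$. The next result is a form of Milstein's fundamental theorem that allows random grids and a damping matrix.

\begin{theo}\label{ltg}
Let $\Lambda$ be a constant diagonal matrix with entries in $[0,1]$, and let $\Gamma\ge0$ be a random variable. Suppose that $U_0=0$ and
\[
U_{n+1}=\Lambda U_n+\xi_n,\qquad \xi_n=\I(|U_n|+\Gamma).
\]
Then $\|U^*\|_p\le K\|\Gamma\|_p$, with $K$ independent of $\Lambda$.
\end{theo}
\begin{proof}
Let $S_n=\sum_{k<n}\xi_k$. Summation by parts gives $U_n=S_n-\sum_{k=1}^{n-1}(\Lambda^{n-1-k}-\Lambda^{n-k})S_k$. In each coordinate the weights are nonnegative with sum at most one. Hence $|U_n|\le K\max_{k\le n}|S_k|$.

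For $t\in[0,T]$ put $\chi_k=\mathbf 1_{\{t_{k+1}\le t\}}$, which is $\F_{t_k}$-measurable, and $S^*(t)=\max_n|\sum_{k<n}\chi_k\xi_k|$. The martingale differences $\eta_k=\chi_k(\xi_k-\E_k\xi_k)$ satisfy Burkholder's inequality \cite[Theorem 21.1]{Burk},
\[
\E\max_n\Big|\sum_{k<n}\eta_k\Big|^p\le K\,\E\Big(\sum_k\E_k|\eta_k|^2\Big)^{p/2}+K\,\E\sum_k\E_k|\eta_k|^p .
\]
Insert the bounds of Definition \ref{defI} here and in $\sum_k\chi_k|\E_k\xi_k|$. Jensen's inequality, $\sum_kh_k\le T$ and $h_k^{p/2}\le h_k$ then give
\[
\E S^*(t)^p\le K\,\E\sum_k\chi_k(|U_k|+\Gamma)^ph_k\le K\int_0^t\E S^*(s)^p\,\ud s+K\,\E\Gamma^p .
\]
The last step uses $|U_k|\le KS^*(s)$ for $s\ge t_k$. Gronwall's lemma finishes the proof.
\end{proof}

We check the hypothesis by Taylor expansion in the increment.
\begin{lem}\label{taylor}
Let $\phi_n$ be an $\F_{t_n}$-measurable smooth random function of $w\in\R^{m+1}$. Suppose that its derivatives of order at most four are bounded by $K\Gamma_n(1+|w|)^K$, where $\Gamma_n$ is $\F_{t_n}$-measurable with finite moments.
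\begin{itemize}
\item[(a)] If $\phi_n(0)=0$, then $\phi_n(w_n)=\I(\Gamma_n)$.
\item[(b)] The difference between $\phi_n$ and its Taylor polynomial of degree two at $0$, evaluated at $w_n$, is $\I(h\Gamma_n)$.
\item[(c)] We have $w_n^0w_n^j=\I(h)$ for $j\ge0$, and $w_n^iw_n^j=\delta_{ij}h_n+\I(h^{1/2})$ for $i,j\ge1$.
\end{itemize}
\end{lem}
\begin{proof}
Given $\F_{t_n}$, the vector $\Delta W_n$ is centered Gaussian with covariance $h_nI$. This gives (c). It also shows that a monomial of degree $k$ in $w_n$ has conditional $L^p$-norm $O(h_n^{k/2})$, and conditional mean $O(h_n^{(k+1)/2})$ when $k$ is odd. Expand $\phi_n$ to degree one for (a) and to degree three for (b).
\end{proof}

\subsection{Oscillating sums}
For a random variable $\Gamma\ge0$, let $\Sc(\Gamma)$ be the class of adapted sequences with $|U_n|\le K\Gamma$ and $\Delta U_n=\I(\Gamma)$.

\begin{lem}\label{abel}
The following statements hold.
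\begin{itemize}
\item[(a)] If $Y$ is adapted, $\Delta Y_n=\I(1)$ and $\varphi\in C_b^\infty$, then $\varphi(Y)\in\Sc(1)$.
\item[(b)] If $U\in\Sc(\Gamma)$ and $V\in\Sc(\Gamma')$, then $UV\in\Sc(\Gamma\Gamma')$.
\item[(c)] Let $U\in\Sc(\Gamma)$. Let $(a_n)$ be a bounded real sequence such that $a_0=0$ and $a_{n+1}$ is $\F_{t_n}$-measurable. Then
\[
\Big\|\max_n\Big|\sum_{k<n}\Delta a_k\,U_k\Big|\,\Big\|_p\le K\|a^*\Gamma\|_p .
\]
\end{itemize}
\end{lem}
\begin{proof}
For (a), write $\Delta\varphi(Y)_n=\varphi'(Y_n)\Delta Y_n+O(|\Delta Y_n|^2)$. For (b), write $\Delta(UV)_n=U_n\Delta V_n+\Delta U_nV_n+\Delta U_n\Delta V_n$ and note that $\|\Delta U_n\Delta V_n\|_{n,p}\le K\Gamma\Gamma'h_n$. The sum in (c) equals $a_nU_n-\sum_{k<n}a_{k+1}\Delta U_k$. Since $a_{k+1}\Delta U_k=\I(a^*\Gamma)$, Theorem \ref{ltg} applies.
\end{proof}

\subsection{Convergence in distribution}
On the uniform grid $t_n=nh$, $h=T/N$, we identify a sequence $(U_n)$ with the process $t\mapsto U_{\lfloor t/h\rfloor}$. The symbol $\Rightarrow$ denotes convergence in law in the Skorokhod space on $[0,T]$ as $N\to\infty$. We use the following special case of the Kurtz--Protter theorem \cite[Theorem 5.4]{KP}, combined with Donsker's theorem for independent summands.

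\begin{pro}\label{KPthm}
For each $N$, let $\zeta_n\in\R^q$ be $\F_{t_{n+1}}$-measurable and independent of $\F_{t_n}$, with mean zero, identity covariance and uniformly bounded fourth moments. Let $\mu,\sigma$ be locally Lipschitz. Suppose that
\[
\ud\mathcal X=\mu(\mathcal X)\,\ud t+\sigma(\mathcal X)\,\ud\mathcal W,\qquad \mathcal X(0)=\mathsf x,
\]
driven by a $q$-dimensional Brownian motion $\mathcal W$, does not explode. If $(\mathcal X_n)$ is adapted and
\[
\max_n\Big|\mathcal X_n-\mathsf x-\sum_{k<n}\big(\mu(\mathcal X_k)h+\sigma(\mathcal X_k)\sqrt h\,\zeta_k\big)\Big|\to0\quad\text{in probability},
\]
then $\big(\mathcal X_n,\sum_{k<n}\sqrt h\,\zeta_k\big)\Rightarrow(\mathcal X,\mathcal W)$.
\end{pro}

\section{First application: reversible solvers of arbitrary order}\label{Sec3}
We now extend \eqref{MF0} to SDEs. No commutativity is assumed, and the grid is arbitrary.

\subsection{The coupled scheme}
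Let $\omega$ be an $m$-dimensional Brownian motion on $[0,1]$. A measurable map $\psi(x,\eps,\omega)\in\R^d$ is a \emph{smooth increment} if it has the following properties.
\begin{itemize}
\item It is $C^\infty$ in $(x,\eps)\in\R^d\times[0,1]$, and the supremum over $(x,\eps)$ of each partial derivative has finite moments of all orders.
\item $\psi(x,0,\omega)=0$ and $\E\,\partial_\eps\psi(x,0,\omega)=0$.
\end{itemize}
Put $\omega_n(s)=h_n^{-1/2}(W(t_n+sh_n)-W(t_n))$ and $\Psi_n(x)=\psi(x,h_n^{1/2},\omega_n)$, with $\Psi_n=0$ if $h_n=0$. The \emph{base method} is
\[
\bar X_{n+1}=\bar X_n+\Psi_n(\bar X_n),\qquad \bar X_0=x_0 .
\]
Let $\ell_n=\sup_x(|\Psi_n(x)|+|\Psi_n'(x)|+|\Psi_n''(x)|)$. Taylor expansion in $\eps$ shows that, for $\F_{t_n}$-measurable $x$ and $y$,
\begin{equation}\label{reg}
\|\ell_n\|_{n,p}\le Kh_n^{1/2},\qquad \Psi_n'(x)=\I(1),\qquad \Psi_n(x)-\Psi_n(y)=\I(|x-y|).
\end{equation}

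Let $\Phi(x,\eps,\omega)$ be the value at time one of the solution of $\ud x=\eps^2f(x)\,\ud s+\eps\sum_ig_i(x)\circ\ud\omega^i$ started at $x$. We say that $\psi$ has \emph{local order} $r\in\{\frac12,1,\frac32,\dots\}$ if, uniformly in $x$,
\begin{equation}\label{locord}
\|x+\psi-\Phi\|_p\le K\eps^{2r+1}\ \text{ for all }p,\qquad |\E(x+\psi-\Phi)|\le K\eps^{2r+2}.
\end{equation}
These are Milstein's conditions for strong order $r$. They give $\Delta X_n=\Psi_n(X_n)+\I(h^r)$, so \eqref{reg} and Theorem \ref{ltg} imply
\begin{equation}\label{baseerr}
\|(\bar X-X)^*\|_p\le Kh^r .
\end{equation}
The usual explicit stochastic Runge--Kutta methods have smooth increments. For every $r$, the It\^o--Taylor scheme of order $r$ has a smooth increment of local order $r$ \cite[Chapter 5 and Section 10.6]{KlP}.

Given a second smooth increment $\widetilde\psi$ and $\lambda\in(0,1]$, define $Y_0=\widehat Y_0=x_0$ and
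\begin{equation}\label{MF}
Y_{n+1}=\lambda Y_n+(1-\lambda)\widehat Y_n+\Psi_n(\widehat Y_n),\qquad
\widehat Y_{n+1}=\widehat Y_n+\widetilde\Psi_n(Y_{n+1}).
\end{equation}
To undo a step, one reads off $\widehat Y_n$ from the second equation and then $Y_n$ from the first. We consider two choices of $\widetilde\psi$.

\emph{Time reversal.} Let $\psi^-$ be a smooth increment of local order $r$ for \eqref{SDE} with $f$ replaced by $-f$, normally the same method applied to that equation. Set
\begin{equation}\label{rev}
\widetilde\psi(x,\eps,\omega)=-\psi^-(x,\eps,\check\omega),\qquad \check\omega(s)=\omega(1-s)-\omega(1).
\end{equation}
This is the stochastic form of $-\Psi_{-h}$ in \eqref{MF0}. Note that the It\^o correction $c$ keeps its sign.

\emph{Iteration.} For a fixed $k\ge1$, set
\begin{equation}\label{pic}
\widetilde\psi=\psi^{[k]},\qquad \psi^{[0]}=0,\qquad \psi^{[j+1]}(y)=\psi\big(y-\psi^{[j]}(y)\big).
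\end{equation}
This is the standard fixed-point iteration for inverting a residual map \cite{iResNet}. The scheme \eqref{MF} is exactly invertible for every $k$.

Both choices are smooth increments. For \eqref{rev} this holds because $\check\omega$ is a Brownian motion. For \eqref{pic} it follows from the chain rule, which also gives $\partial_\eps\psi^{[k]}=\partial_\eps\psi$ at $\eps=0$.

\subsection{The inversion defect}
The gap in \eqref{MF} is driven by
\[
\rho(x,\eps,\omega)=\widetilde\psi\big(x+\psi(x,\eps,\omega),\eps,\omega\big)-\psi(x,\eps,\omega),\qquad \rho_n(x)=\rho(x,h_n^{1/2},\omega_n).
\]
\begin{lem}\label{defect}
Let $\psi$ have local order $r$, and let $x$ be $\F_{t_n}$-measurable. Then $\rho_n(x)=\I(h^r)$ for the choice \eqref{rev}, and $\rho_n(x)=\I(h^{(k-1)/2})$ for the choice \eqref{pic}.
\end{lem}
\begin{proof}
For \eqref{pic}, put $d_j=|\Psi_n^{[j]}(x+\Psi_n(x))-\Psi_n(x)|$. Then $d_0\le\ell_n$ and $d_{j+1}\le\ell_nd_j$. Thus $|\rho_n(x)|\le\ell_n^{k+1}$, and \eqref{reg} gives the claim.

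For \eqref{rev}, let $\Phi^-$ be defined like $\Phi$, with $(-f,\check\omega)$ in place of $(f,\omega)$. Almost surely, $\Phi$ and $\Phi^-$ are smooth in $(x,\eps)$ and $\Phi^-\circ\Phi=\mathrm{id}$. This is the flow theorem of \cite[Chapter V, Section 2]{IW}, with $\eps$ adjoined as a constant coordinate.

Fix a deterministic $x$. By \eqref{locord}, $\eps^{-j}(x+\psi-\Phi)\to0$ in $L^2$ as $\eps\to0$, for each $j\le2r$. By induction on $j$, the Taylor coefficients of $x+\psi-\Phi$ in $\eps$ vanish almost surely up to order $2r$. By continuity this holds for all $x$ simultaneously. The same argument applies to $\psi^-$. Hence, almost surely and locally uniformly in $x$,
\[
x+\psi=\Phi+\eps^{2r+1}a(x)+O(\eps^{2r+2}),\qquad x+\psi^-=\Phi^-+\eps^{2r+1}a^-(x)+O(\eps^{2r+2}),
\]
with smooth random functions $a$ and $a^-$. The quotients $\eps^{-2r-1}(x+\psi-\Phi)$ are bounded in $L^2$ and converge to $a(x)$. The second condition in \eqref{locord} therefore gives $\E a(x)=0$. Likewise $\E a^-(x)=0$. Since $\Phi$ and $\Phi^-$ equal the identity at $\eps=0$, composing the two expansions yields
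\[
\rho=x-(\mathrm{id}+\psi^-)\circ(\mathrm{id}+\psi)(x)=-\eps^{2r+1}\big(a(x)+a^-(x)\big)+O(\eps^{2r+2})\qquad\text{a.s.}
\]
So the Taylor coefficients of $\rho$ vanish up to order $2r$, and the next one is centered. By the chain rule, the supremum over $(x,\eps)$ of each derivative of $\rho$ has finite moments. Taylor's formula now gives $\|\rho\|_p\le K\eps^{2r+1}$ and $|\E\rho|\le K\eps^{2r+2}$, uniformly in $x$. Conditioning on $\F_{t_n}$ proves the claim.
\end{proof}

\subsection{Convergence}
\begin{theo}\label{anyorder}
Let $\psi$ be a smooth increment of local order $r$. The following bounds for \eqref{MF} hold on every grid, uniformly in $\lambda\in(0,1]$.
\begin{itemize}
\item[(1)] With the choice \eqref{rev}, $\|(Y-X)^*\|_p\le Kh^r$.
\item[(2)] With the choice \eqref{pic}, $\|(Y-\bar X)^*\|_p\le Kh^{(k-1)/2}$.
\end{itemize}
In particular, explicit algebraically reversible solvers of every strong order exist. In case \textup{(2)}, a weak order $q$ of the base method for test functions in $C_b^\infty$ is preserved if $k\ge2q+1$. If $k\ge2r+2$, then $h^{-r}(Y_N-X_N)$ and $h^{-r}(\bar X_N-X_N)$ have the same limits in law as $h\to0$.
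\end{theo}
\begin{proof}
Let $\alpha=r$ in case (1) and $\alpha=(k-1)/2$ in case (2). Put
\[
u_n=\widehat Y_n-\bar X_n,\qquad v_n=Y_n-\widehat Y_n,\qquad \eta_n=\widetilde\Psi_n(Y_{n+1})-\Psi_n(\widehat Y_n).
\]
Since $Y_{n+1}=\widehat Y_n+\Psi_n(\widehat Y_n)+\lambda v_n$, we have
\[
u_{n+1}=u_n+\Psi_n(\widehat Y_n)-\Psi_n(\bar X_n)+\eta_n,\qquad v_{n+1}=\lambda v_n-\eta_n,
\]
and
\[
\eta_n=\rho_n(\widehat Y_n)+\lambda\int_0^1\widetilde\Psi_n'\big(\widehat Y_n+\theta\lambda v_n+\Psi_n(\widehat Y_n)\big)v_n\,\ud\theta .
\]
Deleting $\Psi_n(\widehat Y_n)$ from the argument changes the integral by at most $\widetilde\ell_n\ell_n|v_n|$, where $\widetilde\ell_n$ is defined from $\widetilde\Psi_n$ in the same way as $\ell_n$. This change is $\I(|v_n|)$. After the deletion the argument is $\F_{t_n}$-measurable, so the integral is $\I(|v_n|)$ by \eqref{reg}. With Lemma \ref{defect} we obtain $\eta_n=\I(|v_n|+h^\alpha)$.

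Theorem \ref{ltg}, applied to $(u,v)$ with $\Lambda=\mathrm{diag}(I,\lambda I)$, now gives $\|(Y-\bar X)^*\|_p\le Kh^\alpha$. This is (2), and (1) follows from \eqref{baseerr}. The last two assertions follow from the Lipschitz continuity of the test functions and from Slutsky's theorem.
\end{proof}

\begin{rem}
Uniformity in $\lambda$ matters because the inverse step contains $\lambda^{-1}$, so $\lambda$ is taken close to $1$ in practice \cite{MF}. For noncommutative noise, an order above $1/2$ requires more than the Brownian increments \cite{CC}. The scheme \eqref{MF} receives this information through the base method.
\end{rem}

\section{Properties of the reversible Heun method}\label{Sec4}
The method \eqref{RH} is cheaper than \eqref{MF}, but its gap is in general of order $h^{1/2}$ even for constant steps. In this section we show that only the square of the gap reaches the output.

\subsection{Formulation by two shears}
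Put $g_0=f$ and $F(x,w)=\sum_{i=0}^mg_i(x)w^i$, so that $F_n=F(\cdot,w_n)$. Define
\begin{align*}
P(y,z,w)&=\tfrac12\big[F\big(y-z+F(y+z,w),w\big)+F(y+z,w)\big],\\
Q(y,z,w)&=\tfrac12\big[F\big(y-z+F(y+z,w),w\big)-F(y+z,w)\big].
\end{align*}
Given $\F_{t_n}$-measurable signs $s_n\in\{-1,1\}$, consider
\begin{equation}\label{signed}
\Delta Y_n=P(Y_n,s_nZ_n,w_n),\qquad \Delta Z_n=s_nQ(Y_n,s_nZ_n,w_n),\qquad Y_0=x_0,\quad Z_0=0.
\end{equation}
For $s_n=(-1)^n$ this is exactly \eqref{RH}, with $\widehat Y_n=Y_n+(-1)^nZ_n$. For any signs, step $n$ acts on the variables $u=Y+s_nZ$ and $v=Y-s_nZ$ by
\begin{equation}\label{shear}
v^{\rm new}=v+F_n(u),\qquad u^{\rm new}=u+F_n(v^{\rm new}).
\end{equation}
Hence \eqref{signed} is algebraically reversible. It needs one new evaluation of the coefficients when $s_n=-s_{n-1}$, and two otherwise.

From now on $(Y,Z)$ denotes the solution of \eqref{signed}, and
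\[
A_n=\sum_{k<n}s_kh_k,\qquad D=A^*.
\]
Setting the gap to zero gives Heun's method,
\[
\Delta H_n=P(H_n,0,w_n),\qquad H_0=x_0 .
\]

Every derivative of $P$ and $Q$ is bounded by a polynomial in $|w|$, uniformly in $(y,z)$. Their Taylor polynomials of degree two in $w$ are
\begin{equation}\label{PQ}
\frac12\sum_{i=0}^m\big(g_i(y-z)\pm g_i(y+z)\big)w^i+\frac12\sum_{i,j=0}^mg_i'(y-z)g_j(y+z)\,w^iw^j,
\end{equation}
with the sign $+$ for $P$ and $-$ for $Q$. In particular, Lemma \ref{taylor}(a) gives
\begin{equation}\label{lip}
P(y,0,w_n)-P(x,0,w_n)=\I(|y-x|)
\end{equation}
for $\F_{t_n}$-measurable $x$ and $y$ with finite moments. Define the matrix field $B$ by
\[
Bz=\frac12\sum_{i=1}^m\big(g_i'g_i'z-g_i''(g_i,z)\big).
\]

\begin{lem}\label{onestep}
We have $\Delta Y_n=\I(1)$ and
\begin{align}
\Delta Z_n&=\Delta A_n\,c(Y_n)+\I\big(|Z_n|+h^{1/2}\big),\label{dZ}\\
\Delta Y_n&=P(Y_n,0,w_n)+\Delta A_n\,B(Y_n)Z_n+\I\big(|Z_n|^2+h^{1/2}|Z_n|\big).\label{dY}
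\end{align}
If the noise is additive, then
\begin{equation}\label{add}
\Delta Z_n=\I(|Z_n|+h),\qquad \Delta Y_n=P(Y_n,0,w_n)+\I\big(|Z_n|^2+h|Z_n|\big).
\end{equation}
\end{lem}
\begin{proof}
Write $y=Y_n$ and $z=s_nZ_n$, and recall that $\Delta A_n=s_nh_n$. Since $P$ and $Q$ vanish at $w=0$, Lemma \ref{taylor}(a) gives $P(y,z,w_n)=\I(1)$ and
\begin{align*}
Q(y,z,w_n)&=Q(y,0,w_n)+\I(|z|),\\
P(y,z,w_n)&=P(y,0,w_n)+\partial_zP(y,0,w_n)z+\I(|z|^2).
\end{align*}
By \eqref{PQ}, neither $Q(y,0,w)$ nor $\partial_zP(y,0,w)z$ has a term linear in $w$. Their quadratic terms are
\[
\frac12\sum_{i,j=0}^mg_i'g_j\,w^iw^j\qquad\text{and}\qquad\frac12\sum_{i,j=0}^m\big(g_i'g_j'z-g_i''(g_j,z)\big)w^iw^j .
\]
Lemma \ref{taylor}(b) and (c) therefore give
\[
Q(y,0,w_n)=h_nc(y)+\I(h^{1/2}),\qquad \partial_zP(y,0,w_n)z=h_nB(y)z+\I(h^{1/2}|z|).
\]
This proves \eqref{dZ} and \eqref{dY}.

For additive noise, $Q(y,0,w_n)=\frac12h_n\big(f(y+F_n(y))-f(y)\big)$, which is $\I(h)$ by Lemma \ref{taylor}(a). Moreover,
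\[
P(y,z,w)-P(y,0,w)=\tfrac12w^0\big(\Pi(z,w)-\Pi(0,w)\big),
\]
where $\Pi(z,w)=f(y+z)+f(y-z+F(y+z,w))$. Since $\partial_z\Pi(0,0)=0$, Lemma \ref{taylor}(a) gives $h_n\partial_z\Pi(0,w_n)z=\I(h|z|)$. The remainder of second order in $z$ contributes a term of conditional norm at most $Kh_n|z|^2$. This proves \eqref{add}.
\end{proof}

\subsection{Comparison with Heun's method}
\begin{theo}\label{compare}
For every grid and every choice of signs,
\[
\|Z^*\|_p\le K\big(h^{1/2}+\|D\|_p\big),\qquad \|(Y-H)^*\|_p\le K\big(h+\|D\|_{2p}^2\big).
\]
If the noise is additive, then $\|Z^*\|_p\le Kh$ and $\|(Y-H)^*\|_p\le Kh^2$.
\end{theo}
\begin{proof}
\emph{The gap.} By Lemmas \ref{onestep} and \ref{abel}(a), the sequences $c(Y)$, $B(Y)$ and $(Bc)(Y)$ belong to $\Sc(1)$. Put $\widetilde Z_n=Z_n-A_nc(Y_n)$. By \eqref{dZ},
\[
\Delta\widetilde Z_n=\Delta Z_n-\Delta A_n\,c(Y_n)-A_{n+1}\Delta c(Y)_n=\I\big(|\widetilde Z_n|+D+h^{1/2}\big).
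\]
Let $\Gamma=h^{1/2}+D+\widetilde Z^*$. Theorem \ref{ltg} gives
\begin{equation}\label{Gam}
\|\Gamma\|_p\le K\big(h^{1/2}+\|D\|_p\big).
\end{equation}
We also have $\widetilde Z\in\Sc(\Gamma)$ and $Z^*\le K\Gamma$. The first bound follows.

\emph{The term linear in the gap.} Let $R_n=\sum_{k<n}\Delta A_k\,B(Y_k)Z_k$. Using $Z_k=\widetilde Z_k+A_kc(Y_k)$ and $2A_k\Delta A_k=\Delta(A^2)_k-h_k^2$, we get
\[
R_n=\sum_{k<n}\Delta A_k\,B(Y_k)\widetilde Z_k+\frac12\sum_{k<n}\Delta(A^2)_k\,(Bc)(Y_k)-\frac12\sum_{k<n}h_k^2\,(Bc)(Y_k).
\]
By Lemma \ref{abel}(b), $B(Y)\widetilde Z\in\Sc(\Gamma)$. Apply Lemma \ref{abel}(c) to the first sum with $a=A$ and to the second with $a=A^2$. Since $D\le\Gamma$, this yields
\begin{equation}\label{Rn}
\Big\|\max_n\Big|R_n+\frac12\sum_{k<n}h_k^2\,(Bc)(Y_k)\Big|\,\Big\|_p\le K\|D\Gamma\|_p .
\end{equation}
As $\sum_kh_k^2\le Th\le T\Gamma^2$, it follows that $\|R^*\|_p\le K\|\Gamma\|_{2p}^2$.

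\emph{The output.} Put $U=Y-H-R$. By \eqref{dY} and \eqref{lip}, $\Delta U_n=\I(|U_n|+R^*+\Gamma^2)$. Theorem \ref{ltg} gives $\|U^*\|_p\le K\|\Gamma\|_{2p}^2$. Together with \eqref{Gam}, this proves the second bound.

\emph{Additive noise.} The first relation in \eqref{add} and Theorem \ref{ltg} give $\|Z^*\|_p\le Kh$. The second relation and \eqref{lip} give $\Delta(Y-H)_n=\I\big(|Y_n-H_n|+(Z^*)^2+hZ^*\big)$. Theorem \ref{ltg} then yields $\|(Y-H)^*\|_p\le Kh^2$.
\end{proof}

\section{Second application: orders and asymptotic error distribution of the reversible Heun method}\label{Sec5}
\subsection{Strong and weak orders}
The orders of Heun's method are classical; see \cite{Rum} and \cite[Section 15.1]{KlP}. We include proofs because we need them on nonuniform grids. For $1\le i<j\le m$, let
\[
L_n^{ij}=\frac12\int_{t_n}^{t_{n+1}}\Big(\big(W^i(s)-W^i(t_n)\big)\,\ud W^j(s)-\big(W^j(s)-W^j(t_n)\big)\,\ud W^i(s)\Big).
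\]
Comparing the It\^o--Taylor expansion of order one with \eqref{PQ}, and using Lemma \ref{taylor}, we find
\begin{equation}\label{heunloc}
\Delta X_n=P(X_n,0,w_n)+\sum_{i<j}[g_i,g_j](X_n)L_n^{ij}+\I(h).
\end{equation}

\begin{lem}\label{heun}
On every grid, $\|(H-X)^*\|_p\le Kh^{1/2}$, and the bound is $Kh$ for commutative noise. On every deterministic grid and for $\varphi\in C_b^\infty$, we have $|\E\varphi(H_N)-\E\varphi(X_N)|\le Kh$, and the bound is $Kh^2$ for additive noise.
\end{lem}
\begin{proof}
Since $L_n^{ij}=\I(h^{1/2})$, the strong bounds follow from \eqref{heunloc}, \eqref{lip} and Theorem \ref{ltg}.

Let $\mathsf T_t$ be the semigroup of \eqref{SDE} and $\mathcal L$ its generator. The functions $u_n=\mathsf T_{t_N-t_n}\varphi$ are bounded in $C_b^\infty$ uniformly in $n$, and
\[
\E\varphi(H_N)-\E\varphi(X_N)=\sum_n\E\big[u_{n+1}(H_{n+1})-\mathsf T_{h_n}u_{n+1}(H_n)\big].
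\]
It is therefore enough to consider $u\in C_b^\infty$, one Heun step $\Theta$ of length $\tau$ from $x$, and the solution $X$ started at $x$. We must show that $\E u(\Theta)-\E u(X(\tau))$ is $O(\tau^2)$, and $O(\tau^3)$ for additive noise, uniformly in $x$. By \eqref{PQ} and Lemma \ref{taylor}(b), $\E u(\Theta)=u(x)+\tau\mathcal Lu(x)+O(\tau^2)$. The same expansion holds for $\E u(X(\tau))$, which proves the first claim.

For additive noise, let $\delta=-\int_0^\tau(f(X(s))-f(x))\,\ud s$. Then $\|\delta\|_2=O(\tau^{3/2})$, $\E\delta=O(\tau^2)$, and
\[
\Theta-X(\tau)=\Big[\frac\tau2\big(f(x)+f(X(\tau))\big)-\int_0^\tau f(X(s))\,\ud s\Big]+\frac\tau2\Big[f(X(\tau)+\delta)-f(X(\tau))\Big].
\]
This is $O(\tau^{3/2})$ in $L^2$, so the local weak error equals $\E[u'(X(\tau))(\Theta-X(\tau))]+O(\tau^3)$. The second term contributes $\frac\tau2(u'f')(x)\,\E\delta+O(\tau^3)=O(\tau^3)$. The first contributes the error of the trapezoidal rule on $[0,\tau]$ for the function
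\[
s\mapsto\E\big[u'(X(\tau))f(X(s))\big]=\mathsf T_s\big(f\cdot\mathsf T_{\tau-s}\nabla u\big)(x).
\]
Its second derivative is bounded, so this contribution is $O(\tau^3)$ as well.
\end{proof}

Theorem \ref{compare}, Lemma \ref{heun} and the triangle inequality give the orders of the method.
\begin{theo}\label{orders}
The scheme \eqref{signed}, and in particular the reversible Heun method \eqref{RH}, satisfies
\[
\|(Y-X)^*\|_p\le
\begin{cases}
K\big(h^{1/2}+\|D\|_{2p}^2\big)&\text{for general noise},\\
K\big(h+\|D\|_{2p}^2\big)&\text{for commutative noise},\\
Kh&\text{for additive noise}.
\end{cases}
\]
If the grid and the signs are deterministic and $\varphi\in C_b^\infty$, then
\[
|\E\varphi(Y_N)-\E\varphi(X(t_N))|\le
\begin{cases}
K(h+D^2)&\text{for general noise},\\
Kh^2&\text{for additive noise}.
\end{cases}
\]
\end{theo}

\begin{rem}
For \eqref{RH} with constant steps, $D=h$. Steps that depend smoothly on the state are also harmless. Let $h_n=\min\{h\theta(Y_n),T-t_n\}$, where $\theta\in C_b^\infty$ and $0<\inf\theta\le\theta\le1$. Only the last nonzero step can be truncated, so $D\le h+h\max_n|\sum_{k<n}(-1)^k\theta(Y_k)|$. Lemma \ref{abel} then gives $\|D\|_p\le Kh$, with $K$ depending on $\theta$.
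\end{rem}

On other grids, $D$ can be controlled through the signs.
\begin{cor}\label{balanced}
Choose $s_n=1$ if $A_n\le0$ and $s_n=-1$ otherwise. Then, on every grid, \eqref{signed} has strong order $1/2$, and strong order $1$ for commutative noise. For constant steps it coincides with \eqref{RH}.
\end{cor}
\begin{proof}
Induction gives $|A_n|\le h$, so Theorem \ref{orders} applies with $D\le h$. For constant steps the rule gives $s_n=(-1)^n$.
\end{proof}

\subsection{Limit distribution for general noise}
In the rest of this section, $t_n=nh$ with $h=T/N$, and $s_n=(-1)^n$. By \eqref{PQ} and Lemma \ref{taylor}, for $\F_{t_n}$-measurable $x$ and $u$ with finite moments,
\begin{equation}\label{lin}
P(x+u,0,w_n)-P(x,0,w_n)=\bar f'(x)u\,h+\sum_{i=1}^mg_i'(x)u\,\Delta W_n^i+\I\big(|u|^2+h^{1/2}|u|\big).
\end{equation}
We also use the Euler expansion
\begin{equation}\label{euler}
\Delta X_n=\bar f(X_n)h+\sum_{i=1}^mg_i(X_n)\Delta W_n^i+\I(h^{1/2}).
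\end{equation}

At scale $h^{1/2}$ the gap is invisible. The limit is the one that Jin \cite{Jin} obtained for the implicit midpoint rule.
\begin{theo}\label{limit1}
Jointly with $W$, we have $h^{-1/2}(Y_n-X_n)\Rightarrow\Upsilon$, where $\Upsilon(0)=0$ and
\[
\ud\Upsilon=\bar f'(X)\Upsilon\,\ud t+\sum_{i=1}^mg_i'(X)\Upsilon\,\ud W^i+\frac12\sum_{i<j}[g_i,g_j](X)\,\ud\widetilde W^{ij}.
\]
The $\widetilde W^{ij}$ are Brownian motions, independent of each other and of $W$.
\end{theo}
\begin{proof}
By Theorem \ref{compare} it suffices to treat $\Upsilon_n=h^{-1/2}(H_n-X_n)$. By Lemma \ref{heun}, $\Upsilon^*$ is bounded in every $L^p$. Relations \eqref{heunloc} and \eqref{lin} give
\[
\Delta\Upsilon_n=\bar f'\Upsilon_nh+\sum_ig_i'\Upsilon_n\Delta W_n^i-h^{-1/2}\sum_{i<j}[g_i,g_j]L_n^{ij}+\I\big(h^{1/2}(1+\Upsilon^*)^2\big),
\]
with coefficients evaluated at $X_n$. By the It\^o isometry, $\zeta_n=\big(h^{-1/2}\Delta W_n,(-2L_n^{ij}/h)_{i<j}\big)$ has identity covariance, and its law does not depend on $n$ or $h$. By Theorem \ref{ltg}, the summed remainders here and in \eqref{euler} tend to zero uniformly in $L^p$. Proposition \ref{KPthm}, applied to $(X_n,\Upsilon_n)$, gives the result.
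\end{proof}

\subsection{Limit distribution for scalar noise}
Let $m=1$ and $g=g_1$. The error and the squared gap now have the same order, so the gap enters the limit. Define
\begin{align*}
C(z,z)&=\tfrac14g'''(g,z,z)-\tfrac12g''(g'z,z)+\tfrac14g'g''(z,z),\\
\gamma&=\tfrac1{12}g''(g,g)-\tfrac16g'g'g,\\
\beta&=\tfrac12f'f+\tfrac14f''(g,g)+\tfrac12g''(f,g)+\tfrac14g'''(g,g,g)-\tfrac12\bar f'\bar f-\tfrac14\bar f''(g,g).
\end{align*}
The first of these comes from the expansion
\begin{equation}\label{Cexp}
\tfrac12g'(y-z)g(y+z)=c(y)+B(y)z+C(y)(z,z)+O(|z|^3).
\end{equation}
The other two describe the local error of Heun's method. Let
\[
J_n=\int_{t_n}^{t_{n+1}}(W(s)-W(t_n))\,\ud s-\tfrac12h\Delta W_n .
\]
This is a centered Gaussian variable of variance $h^3/12$, independent of $\Delta W_n$.

\begin{lem}\label{heunfine}
With coefficients evaluated at $X_n$,
\[
P(X_n,0,w_n)-\Delta X_n=\gamma\,(\Delta W_n)^3+(g'f-f'g)J_n+\beta h^2+\I(h^{3/2}).
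\]
\end{lem}
\begin{proof}
Taylor's formula gives
\begin{equation}\label{heunT}
P(X_n,0,w_n)=F_n+\tfrac12F_n'F_n+\tfrac14F_n''(F_n,F_n)+\tfrac1{12}F_n'''(F_n,F_n,F_n)+O(|w_n|^5).
\end{equation}
Put $G_n=fh+g\Delta W_n+c\,(\Delta W_n)^2+\frac12(f'g+g'f)h\Delta W_n$. Up to terms of conditional $L^p$-norm $O(h^2)$, formula \eqref{heunT} and the Stratonovich--Taylor expansion \cite[Section 5.6]{KlP} read
\begin{align*}
P(X_n,0,w_n)&=G_n+\tfrac14g''(g,g)(\Delta W_n)^3,\\
\Delta X_n&=G_n+(f'g-g'f)J_n+\tfrac16\big(g'g'g+g''(g,g)\big)(\Delta W_n)^3 .
\end{align*}
This proves the required bound on the norm of the remainder. For its mean, \eqref{heunT} and It\^o's formula give
\begin{align*}
\E_nP(X_n,0,w_n)&=\bar fh+\big(\tfrac12f'f+\tfrac14f''(g,g)+\tfrac12g''(f,g)+\tfrac14g'''(g,g,g)\big)h^2+O(h^{5/2}),\\
\E_n\Delta X_n&=\bar fh+\big(\tfrac12\bar f'\bar f+\tfrac14\bar f''(g,g)\big)h^2+O(h^3).
\end{align*}
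The difference is $\beta h^2+O(h^{5/2})$, while $(\Delta W_n)^3$ and $J_n$ are centered.
\end{proof}

\begin{theo}\label{limit2}
Let $V_n=h^{-1/2}(-1)^n(\widehat Y_n-Y_n)$ and $U_n=h^{-1}(Y_n-X_n)$. Jointly with $W$, we have $(V_n,U_n)\Rightarrow(V,U)$, where $V(0)=U(0)=0$ and
\begin{align}
\ud V={}&(B-f')V\,\ud t-g'V\,\ud W+\sqrt2\,c\,\ud\widetilde W^1,\label{V}\\
\ud U={}&\Big[\bar f'U+\beta-\tfrac12Bc+\tfrac12f''(V,V)+C(V,V)\Big]\ud t+\Big[g'U+3\gamma+\tfrac12g''(V,V)\Big]\ud W\notag\\
&+\sqrt2\,BV\,\ud\widetilde W^1+\sqrt6\,\gamma\,\ud\widetilde W^2+\tfrac1{\sqrt{12}}(g'f-f'g)\,\ud\widetilde W^3.\label{U}
\end{align}
All coefficients are evaluated at $X(t)$, and $(W,\widetilde W^1,\widetilde W^2,\widetilde W^3)$ is a standard four-dimensional Brownian motion.
\end{theo}
\begin{proof}
Note that $V_n=h^{-1/2}Z_n$. By Theorems \ref{compare} and \ref{orders}, $\Xi=1+V^*+U^*$ is bounded in every $L^p$. Let $\nu_n=h^{-1/2}\Delta W_n$ and
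\[
\zeta_n=(\zeta_n^0,\dots,\zeta_n^3)=\Big(\nu_n,\ \frac{s_n(\nu_n^2-1)}{\sqrt2},\ \frac{\nu_n^3-3\nu_n}{\sqrt6},\ \frac{\sqrt{12}\,J_n}{h^{3/2}}\Big).
\]
By orthogonality of the Hermite polynomials, $\zeta_n$ satisfies the hypotheses of Proposition \ref{KPthm}. We write $\approx$ when the partial sums of the difference of the two sides tend to zero uniformly in probability. By Theorem \ref{ltg}, $\I(h^{1/2}\Xi^3)\approx0$.

\emph{The gap.} From \eqref{PQ}, \eqref{Cexp} and Lemma \ref{taylor}, with coefficients at $Y_n$,
\[
\Delta Z_n=-f'Z_nh-g'Z_n\Delta W_n+(s_nc+BZ_n)(\Delta W_n)^2+\I\big(|Z_n|^2+h\big).
\]
Divide by $h^{1/2}$ and use
\begin{equation}\label{sq}
s_n(\Delta W_n)^2=\Delta A_n+\sqrt2\,h\,\zeta_n^1 .
\end{equation}
Since $D=h$, Lemma \ref{abel} gives $h^{-1/2}\Delta A_n\,c(Y_n)\approx0$. Hence
\begin{equation}\label{Vrec}
\Delta V_n\approx(B-f')V_nh-g'V_n\Delta W_n+\sqrt2\,c\,\sqrt h\,\zeta_n^1 .
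\end{equation}

\emph{The effect of the gap on the output.} Apply Lemma \ref{taylor}(b) to $P(Y_n,s_nZ_n,\cdot)-P(Y_n,0,\cdot)$ with $\Gamma_n=|Z_n|$. By \eqref{PQ} and \eqref{Cexp},
\begin{align*}
\Delta Y_n-P(Y_n,0,w_n)={}&\tfrac12f''(Z_n,Z_n)h+\tfrac12g''(Z_n,Z_n)\Delta W_n\\
&+\big(s_nBZ_n+C(Z_n,Z_n)\big)(\Delta W_n)^2+\I\big(|Z_n|^3+h|Z_n|\big).
\end{align*}
Divide by $h$ and use \eqref{sq} again. The right-hand side of \eqref{Rn} is $O(h^{3/2})$ here, so $h^{-1}\Delta A_n\,BZ_n\approx-\frac12Bc\,h$. Therefore
\begin{align}
\frac{\Delta Y_n-P(Y_n,0,w_n)}h\approx{}&\Big[\tfrac12f''(V_n,V_n)+C(V_n,V_n)-\tfrac12Bc\Big]h\notag\\
&+\tfrac12g''(V_n,V_n)\Delta W_n+\sqrt2\,BV_n\sqrt h\,\zeta_n^1 .\label{U1}
\end{align}
In \eqref{Vrec} and \eqref{U1} the coefficients may be evaluated at $X_n$ instead of $Y_n$, at a cost of $\I(h\Xi^3)$.

\emph{The remaining terms.} By \eqref{lin} and Lemma \ref{heunfine},
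\begin{align}
\frac{P(Y_n,0,w_n)-\Delta X_n}h\approx{}&(\bar f'U_n+\beta)h+(g'U_n+3\gamma)\Delta W_n\notag\\
&+\sqrt6\,\gamma\sqrt h\,\zeta_n^2+\tfrac1{\sqrt{12}}(g'f-f'g)\sqrt h\,\zeta_n^3 .\label{U2}
\end{align}
The left-hand sides of \eqref{U1} and \eqref{U2} add up to $\Delta U_n$. Together with \eqref{euler} and \eqref{Vrec}, this shows that $(X_n,V_n,U_n)$ satisfies the hypothesis of Proposition \ref{KPthm} for the system \eqref{SDE}, \eqref{V}, \eqref{U}. The coefficients of this system are smooth. It does not explode, because \eqref{V} is linear in $V$ given $X$, and \eqref{U} is linear in $U$ given $(X,V)$. The proposition gives the result.
\end{proof}

\begin{rem}
In Stratonovich form, the homogeneous part of \eqref{V} is $\ud V=-f'V\,\ud t-g'V\circ\ud W$. This is the linearization of \eqref{SDE} with the signs reversed. Terms that are quadratic in a first-level error also occur in the limit theorem for antithetic multilevel Monte Carlo \cite{BKN}.
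\end{rem}

\section{An exactly solvable example}\label{Sec6}
We show on one equation that the dependence on $D$ is sharp and that $U$ need not be conditionally Gaussian. Identify $\R^2$ with $\mathbb C$ and take
\begin{equation}\label{kubo}
m=1,\qquad f=0,\qquad g(x)=\ii\chi(x)x,\qquad x_0=1,
\end{equation}
where $\chi$ is real, smooth, compactly supported, and equal to $1$ on $\{|x|\le2\}$. The solution is the Kubo oscillator $X(t)=e^{\ii W(t)}$, and $\E X(t)=e^{-t/2}$.

\subsection{Necessity of the grid condition}
\begin{pro}\label{lower}
For \eqref{kubo} there is $\kappa>0$ such that, for all deterministic grids and signs,
\[
\max_n|\E Y_n-\E X_n|\ge\kappa D^2-Kh .
\]
Consequently, along deterministic grids with $h\to0$, the method \eqref{RH} satisfies $\max_n\E|Y_n-X_n|\to0$ for every equation \eqref{SDE} if and only if $D\to0$.
\end{pro}
\begin{proof}
Let $(Y^\circ,Z^\circ)$ be the scheme \eqref{signed} for the linear field $g(x)=\ii x$. Then \eqref{shear} reads
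\[
v^{\rm new}=v+\ii\Delta W_n\,u,\qquad u^{\rm new}=\big(1-(\Delta W_n)^2\big)u+\ii\Delta W_n\,v .
\]
Theorem \ref{ltg}, applied to $(Y^\circ-1,Z^\circ)$, gives $\|Y_n^\circ\|_2\le K$. Step $n$ multiplies $\E u$ by $1-h_n$ and leaves $\E v$ unchanged. The steps before $t_n$ with sign $\pm1$ have total length $(t_n\pm A_n)/2$. Hence
\begin{equation}\label{cosh}
\E Y_n^\circ=\frac12\prod_{k<n,\ s_k=1}(1-h_k)+\frac12\prod_{k<n,\ s_k=-1}(1-h_k)=e^{-t_n/2}\cosh\frac{A_n}2+O(h).
\end{equation}

Let $D_n=\max_{k\le n}|A_k|$, and consider the event $\{\max_{k\le n}(|Y_k-X_k|+|Z_k|)\le1\}$. On it, all the evaluation points $Y_k\pm Z_k$ with $k\le n$ lie in $\{|x|\le2\}$, so $Y_n=Y_n^\circ$. Apply Theorems \ref{compare} and \ref{orders} with $p=8$ to the grid $t_0,\dots,t_n$. They show that the complement of the event has probability at most $K(h^{1/2}+D_n)^8$. By the Cauchy--Schwarz inequality,
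\begin{equation}\label{cut}
|\E Y_n-\E Y_n^\circ|\le K(h^2+D_n^4).
\end{equation}
Since $\cosh(a/2)-1\ge a^2/8$, there is a constant $K_0$ with
\[
|\E Y_n-\E X_n|\ge\tfrac18e^{-T/2}A_n^2-K_0(h+D_n^4).
\]

Choose $\delta\in(0,T]$ with $8K_0\delta^2\le\frac1{16}e^{-T/2}$, and put $a=\min\{D,\delta\}$. Let $n$ be the first index with $|A_n|\ge a$. Then $D_n\le a+h$, so $D_n^4\le8a^4+8h$. The last display is thus at least $\frac1{16}e^{-T/2}a^2-9K_0h$. Since $D\le T$, we have $a\ge\delta D/T$, which proves the lower bound. The sufficiency of $D\to0$ is part of Theorem \ref{orders}.
\end{proof}

For example, let the steps be $h,h/2,h,h/2,\dots$ on $[0,T]$. This grid arises when a solver with step $h$ is forced to stop at output times spaced $3h/2$ apart. Then $D\to T/3$, so \eqref{RH} does not converge to the solution. For the linear oscillator, \eqref{cosh} shows that the computed mean at time $T$ tends to $e^{-T/2}\cosh(T/6)$ instead of $e^{-T/2}$.

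\subsection{The limit law on a uniform grid}
For constant steps and even $N$, \eqref{cosh} and \eqref{cut} give
\[
\E Y_N-\E X(T)=(1-h)^{N/2}-e^{-T/2}+O(h^2)=-\tfrac14Te^{-T/2}h+O(h^2).
\]
So the bias and the strong error are both of exact order $h$.

On $\{|x|<2\}$ we have $c=-x/2$, $B=-1/2$, $C=0$, $\gamma=\ii x/6$ and $\beta=-x/8$. Put $M(t)=\int_0^te^{2\ii W}\ud\widetilde W^1$. By It\^o's formula, the solution of \eqref{V} and \eqref{U} is $V=-2^{-1/2}e^{-\ii W}M$ and
\[
\frac{U(T)}{X(T)}=\frac T4+\frac\ii2W(T)+\frac\ii{\sqrt6}\widetilde W^2(T)+\frac12\int_0^TM\,\ud\overline M .
\]
Since $|M(T)|^2=2\operatorname{Re}\int_0^TM\,\ud\overline M+T$, the radial component of the limiting error is
\[
\operatorname{Re}\frac{U(T)}{X(T)}=\frac14|M(T)|^2 .
\]
Given $W$, this variable is nonnegative and not constant. Hence $U(T)$ is not conditionally Gaussian given $W$. The formula agrees with the exact identity $|Y_n^\circ|^2-|Z_n^\circ|^2=1$, which holds because both shears preserve $\operatorname{Re}(u\bar v)$.

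\section{Conclusion}\label{Sec7}
Algebraic reversibility puts no limit on the order of an SDE solver. The McCallum--Foster coupling keeps the strong order of a smooth base method, and its iterated variant also keeps the weak order and the error law. With constant steps, the reversible Heun method matches the strong and weak orders of Heun's method with half as many evaluations. With variable steps, its convergence depends on the alternating sums of the step sizes, and the sign rule of Corollary \ref{balanced} removes this dependence.

Our grids are previsible, so controllers that reject a step after seeing its Brownian increment are not covered. We also do not treat unbounded or nonsmooth coefficients, or the limit law at scale $h$ for several commuting noises.

\end{document}
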